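\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rf}{{\mathbf k}}
\newcommand{\vf}{{\mathbf K}}
\newcommand{\vg}{{\mathbf \Gamma}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\NTP}{\mathrm{NTP}}
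\newcommand{\TP}{\mathrm{TP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\VFA}{\mathrm{VFA}_0}
\renewcommand{\phi}{\varphi}

\title{Valued difference fields and $\NTP_2$ via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chernikov and Hils that an $\ac$-valued difference field which eliminates field quantifiers is $\NTP_2$ whenever its residue field and value group are. The proof rests on the fact that a minimal generating set of a finitely generated torsion-free module over a valuation ring is a basis. It works in every characteristic. It also yields the analogous theorem for resilience, which Chernikov and Hils conjectured.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the model theory of valued fields is that tameness passes from the residue field and the value group to the whole structure. In the presence of an automorphism, the guiding example is $\VFA$, the limit theory of algebraically closed valued fields of characteristic $p$ with their Frobenius, as $p$ grows. Its residue difference field is simple and its value group is $o$-minimal. The natural property to transfer is therefore Shelah's $\NTP_2$, which follows both from simplicity and from $\NIP$.

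Chernikov and Hils \cite[Theorem 4.1]{CH14} proved the following in residue characteristic $0$. We give a new proof, in which the characteristic plays no role.

\begin{theorem*}[\ref{T:Main}]
Suppose that the theory $T$ of an $\ac$-valued difference field $(K,k,\Gamma)$ eliminates $\vf$-quantifiers. If the difference field $k$ and the ordered difference group $\Gamma$ are $\NTP_2$, then so is $T$.
\end{theorem*}

The original proof starts from Chernikov's reduction of $\TP_2$ to one variable \cite{Che14}. It then enlarges an indiscernible array infinitely many times, using the Array Extension Lemma \cite[Lemma 3.8]{CH14}, until a realisation of the first column generates an immediate extension. That case is settled with the help of the theorems of Pas and Delon. Jahnke and Simon \cite{JS20} turned this strategy into an axiomatic transfer principle for $\NIP$, and Kesting \cite{Kes24} worked out the version for $\NTP_2$, again through the Array Extension Lemma. These are the only earlier approaches to the theorem that we know of.

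We use none of these steps. Instead we observe that, in any finite family of difference polynomials of bounded order and degree, the leading terms at a given point are forced by those of a bounded number of its members (Lemma \ref{L:Key}). Apply this to a long piece of the first column of a $\TP_2$ array. After sacrificing a bounded number of rows, the pattern in the remaining rows can be expressed with variables from $k$ and $\Gamma$ alone, which is impossible.

Lemma \ref{L:Key} is a form of the theorem of Chernikov and Mennen that convex sets over a valued field have finite breadth \cite[Theorem 4.3]{CM23}. We prove it in a few lines, by the classical division argument which also gives their Radon and Carath\'eodory theorems \cite[Section 2]{CM23}. It serves as a finite substitute for the separated bases used in \cite{HHM08}. The formula we build from it is modelled on the strong honest definitions of Chernikov and Simon \cite{CS15}. Related analyses of types over finite sets in algebraically closed valued fields, aimed at incidence bounds, appear in \cite{BM23,Tar26}. Our contribution is the application of these ideas to the transfer problem.

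The argument has two kinds of consequences:
\begin{itemize}
\item It recovers the applications of \cite[Theorem 4.1]{CH14}, in particular that $\VFA$ is $\NTP_2$.
\item It shows that resilience transfers as well (Theorem \ref{T:Res}). This was conjectured in \cite[Section 5.1]{CH14}, and we are not aware of an earlier proof.
\end{itemize}

Section \ref{S:Prelim} contains the algebra, and Section \ref{S:Arrays} two routine observations on arrays. The theorem is proved in Section \ref{S:General} and applied in Section \ref{S:Appl}. Resilience is treated in Section \ref{S:Res}, and we close with the limits of the method.

\section{Preliminaries on valued difference fields}\label{S:Prelim}

\subsection{Notation and conventions}
Let $K$ be a valued field with valuation ring $\O$, maximal ideal $\m$, residue field $k$ and value group $\Gamma$. It becomes an \emph{$\ac$-valued difference field} when equipped with
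\begin{itemize}
\item an automorphism $\sigma$ with $\sigma(\O)=\O$, which then also acts on $k$ and $\Gamma$;
\item a multiplicative map $\ac:K\to k$ which commutes with $\sigma$, vanishes exactly at $0$, and agrees with the residue map on $\O^\times$.
\end{itemize}
The language is that of \cite{CH14}. The sorts $\vf$ and $\rf$ carry the language of difference rings, and the sort $\vg$ that of ordered groups with an automorphism and a point $\infty$. They are connected by $\val$, $\ac$ and $\res$, where $\res$ is $0$ outside $\O$. As usual we do not distinguish $\Gamma$ from $\Gamma\cup\{\infty\}$. A theory \emph{eliminates $\vf$-quantifiers} if, modulo the theory, each formula is equivalent to one with no bound variable of sort $\vf$.

For a tuple $u$, we write $u_\rf$ and $u_\vg$ for its parts in the sorts $\rf$ and $\vg$. Maps are applied to tuples coordinatewise. The \emph{leading term} of $c\in K$ is $\rv(c):=(\ac(c),\val(c))$. We have
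\begin{equation}\label{E:rv}
\rv(c')=\rv(c)\iff c'-c\in c\,\m .\tag{$*$}
\end{equation}
Indeed, for $c=0$ both sides say that $c'=0$, and otherwise both say that $c'/c$ is a unit of residue $1$.

From now on, $T$ is a complete theory of $\ac$-valued difference fields which eliminates $\vf$-quantifiers, and we work in a monster model $(K,k,\Gamma)$ of $T$.

\subsection{Formulas without field quantifiers}
We first put the hypothesis on $T$ in its familiar explicit form.

\begin{lemma}\label{L:NF}
Every formula $\phi(u)$ is equivalent to a finite disjunction
\[
\bigvee_s\ \alpha_s\bigl(u_\rf,\ac p(u)\bigr)\wedge\beta_s\bigl(u_\vg,\val p(u)\bigr),
\]
where $p$ is a finite tuple of difference polynomials over $\Z$ in the $\vf$-variables of $u$, each $\alpha_s$ is in the language of $\rf$, and each $\beta_s$ is in the language of $\vg$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ has no $\vf$-quantifiers. Its terms of sort $\vf$ are difference polynomials in the $\vf$-variables of $u$. Rewrite each equation $q=q'$ between them as $\ac(q-q')=0$. Remove each $\res(q)$ by a case distinction: it equals $\ac(q)$ if $\val(q)=0$, and $0$ otherwise. Now every atomic subformula has the required form. This form is preserved by Boolean operations and by existential quantifiers over $\rf$ or $\vg$.
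\end{proof}

\subsection{Leading terms in a finite-dimensional space}
The next lemma is all the valuation theory we need.

\begin{lemma}\label{L:Key}
Let $V$ be a $K$-vector space of functions from a set $X$ to $K$, with $\dim V\leq n$. Let $F\subseteq V$ be finite and $a\in X$. Then there is $E\subseteq F$ with $|E|\leq 2n$ such that, for every $a'\in X$, if
\[
\rv f(a')=\rv f(a)
\]
holds for all $f\in E$, then it holds for all $f\in F$.
\end{lemma}

\begin{proof}
The displayed condition is unchanged when $f$ is multiplied by a non-zero scalar. So we may assume that $F=F_0\cup F_1$, where $f(a)=i$ for $f\in F_i$. Choose a minimal subset $E_i\subseteq F_i$ generating the same $\O$-module as $F_i$. Then $E_i$ is linearly independent over $K$: dividing a non-trivial relation by a coefficient of least valuation would express one member of $E_i$ as an $\O$-linear combination of the others. Hence $E:=E_0\cup E_1$ has at most $2n$ elements.

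Given $a'$, consider the linear form $\delta(f):=f(a')-f(a)$. By \eqref{E:rv}, the displayed condition says that $\delta(f)=0$ when $f\in F_0$, and that $\delta(f)\in\m$ when $f\in F_1$. As $\delta^{-1}(0)$ and $\delta^{-1}(\m)$ are $\O$-modules, it passes from $E_i$ to $F_i$.
\end{proof}

\section{Indiscernible arrays and $\NTP_2$}\label{S:Arrays}

The material in this section is standard (compare \cite{Che14}). We include the proofs.

\begin{definition}
A formula $\phi(x,y)$ has $\TP_2$ if, for some $m<\omega$ and some array $(b_{ij})_{i,j<\omega}$,
\begin{enumerate}
\item each \emph{row} $\{\phi(x,b_{ij})\}_{j<\omega}$ is $m$-inconsistent, and
\item each \emph{path} $\{\phi(x,b_{i\eta(i)})\}_{i<\omega}$, where $\eta:\omega\to\omega$, is consistent.
\end{enumerate}
A theory with no such formula is $\NTP_2$.
\end{definition}

The rows of an array are \emph{mutually indiscernible} if each is indiscernible over the union of the others. In that case, changing one entry at a time shows that all paths through a given set of rows have the same type over the remaining rows.

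\begin{fact}\label{F:Ramsey}
A witness to $\TP_2$ may be chosen with mutually indiscernible rows.
\end{fact}

\begin{proof}
By compactness it suffices to treat finitely many rows. Using Ramsey's theorem and compactness, replace each row in turn by a sequence which is indiscernible over the other rows and realises the Ehrenfeucht--Mostowski type of the old row over them. Each replacement preserves (1), (2) and the indiscernibility already obtained.
\end{proof}

Call a formula $\psi(\xi,w)$ \emph{auxiliary} if all variables in $\xi$ are of sort $\rf$ or $\vg$. There is no restriction on $w$. By Lemma \ref{L:NF}, such a formula is equivalent to a finite disjunction of \emph{rectangles}
\[
\alpha\bigl(\xi_\rf,t(w)\bigr)\wedge\beta\bigl(\xi_\vg,t'(w)\bigr),
\]
where $\alpha$ and $\beta$ are in the languages of $\rf$ and $\vg$, and $t$ and $t'$ are tuples of terms of these sorts. The two \emph{sides} $\alpha$ and $\beta$ share no variable of $\xi$. So a set of instances of a rectangle is consistent if and only if it is consistent on each side.

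\begin{lemma}\label{L:Aux}
If $k$ and $\Gamma$ are $\NTP_2$, then no auxiliary formula has $\TP_2$.
\end{lemma}

\begin{proof}
Otherwise take a witness $(c_{ij})$ with mutually indiscernible, $m$-inconsistent rows. A realisation of the first column satisfies the same rectangle $\alpha\wedge\beta$ in infinitely many rows. Keep only these rows. By mutual indiscernibility all paths are consistent for this rectangle, hence for both of its sides.

In each row, the first $m$ instances of the rectangle are inconsistent, so the first $m$ instances of one side are. By indiscernibility the row is $m$-inconsistent for that side. One side occurs for infinitely many rows. On these rows, either $(t(c_{ij}))$ witnesses $\TP_2$ for $\alpha$ in $k$, or $(t'(c_{ij}))$ witnesses $\TP_2$ for $\beta$ in $\Gamma$.
\end{proof}

\section{Preservation of $\NTP_2$ and of resilience}

\subsection{The preservation theorem}\label{S:General}

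\begin{theorem}\label{T:Main}
Suppose that the theory $T$ of an $\ac$-valued difference field $(K,k,\Gamma)$ eliminates $\vf$-quantifiers. If the difference field $k$ and the ordered difference group $\Gamma$ are $\NTP_2$, then so is $T$.
\end{theorem}

We first use Lemma \ref{L:Key} to trade an arbitrary formula for an auxiliary one. The tuples $x$ and $y$ below may have any finite length and any sorts, and nothing is assumed about $k$ and $\Gamma$.

\begin{proposition}\label{P:Trade}
For every formula $\phi(x,y)$ there are $d<\omega$ and an auxiliary formula $\psi(\xi;y,z)$, with $z=(y_1,\ldots,y_d)$, such that the following holds for every non-empty finite set $B$ of $y$-tuples.
\begin{enumerate}
\item If $\{\psi(\xi;b,e)\}_{b\in B}$ is consistent for some $z$-tuple $e$, then $\{\phi(x,b)\}_{b\in B}$ is consistent.
\item If $\{\phi(x,b)\}_{b\in B}$ is consistent, then $\{\psi(\xi;b,e)\}_{b\in B}$ is consistent for some $e\in B^d$.
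\end{enumerate}
\end{proposition}

\begin{proof}
Let $p=(p_1,\ldots,p_r)$ be given by Lemma \ref{L:NF} for $\phi(x,y)$. Let $n\geq1$ bound the number of difference monomials in $x$ which occur in $p$. All the functions $x\mapsto p_l(x,b)$, for all $l$ and $b$, lie in the $K$-span $V$ of these monomials. Put $d:=2n$ and
\begin{align*}
g(x,z)&:=\bigl(x_\rf,\ x_\vg,\ \rv p(x,y_1),\ \ldots,\ \rv p(x,y_d)\bigr),\\
\psi(\xi;y,z)&:=\exists x\,\bigl(g(x,z)=\xi\bigr)\ \wedge\ \forall x\,\bigl(g(x,z)=\xi\rightarrow\phi(x,y)\bigr).
\end{align*}
Every coordinate of $g$ lies in $\rf$ or $\vg$, so $\psi$ is auxiliary.

(1) If $\xi_0$ realises $\{\psi(\xi;b,e)\}_{b\in B}$, then the equation $g(x,e)=\xi_0$ has a solution, and any solution realises $\{\phi(x,b)\}_{b\in B}$.

(2) Let $a$ realise $\{\phi(x,b)\}_{b\in B}$. Apply Lemma \ref{L:Key} to $a$ and
\[
F:=\{p_l(x,b)\mid 1\leq l\leq r,\ b\in B\}\subseteq V .
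\]
The resulting set $E$ has at most $d$ elements, so there is $e=(e_1,\ldots,e_d)\in B^d$ such that each of them has the form $p_l(x,e_i)$. Suppose that $g(a',e)=g(a,e)$. Then $a'_\rf=a_\rf$ and $a'_\vg=a_\vg$, and by the choice of $E$ we have $\rv p(a',b)=\rv p(a,b)$ for all $b\in B$. By Lemma \ref{L:NF}, $\phi(a',b)$ holds for all $b\in B$, since $\phi(a,b)$ does. Thus $g(a,e)$ realises $\{\psi(\xi;b,e)\}_{b\in B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Suppose that $\phi(x,y)$ has $\TP_2$. By Fact \ref{F:Ramsey}, take a witness $(b_{ij})$ with mutually indiscernible, $m$-inconsistent rows. Let $d$ and $\psi$ be given by Proposition \ref{P:Trade}, and let $N\geq1$.

Apply part (2) of the proposition to $B=\{b_{i0}\mid i<N+d\}$. The resulting tuple $e$ is drawn from at most $d$ rows. Let $I$ consist of $N$ of the other indices $i<N+d$, and consider the array of formulas
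\[
\psi(\xi;b_{ij},e)\qquad(i\in I,\ j<\omega).
\]
Its first column is consistent by the choice of $e$. By mutual indiscernibility, all paths through $(b_{ij})_{i\in I,j<\omega}$ have the same type over $e$, so every path is consistent. Its rows are $m$-inconsistent by part (1) of the proposition.

Neither $\psi$ nor $m$ depends on $N$. By compactness the auxiliary formula $\psi(\xi;y,z)$ has $\TP_2$, contradicting Lemma \ref{L:Aux}.
\end{proof}

\begin{remark}
As in \cite{CH14}, one may add structure to $k$ and to $\Gamma$ separately, as long as both remain $\NTP_2$. Only Lemma \ref{L:NF} needs checking, and for this it suffices that its normal form is preserved by a quantifier $\exists x$ over $\vf$. Now $\exists x\,\theta(u_\rf,u_\vg,\rv p(x,u))$ is equivalent to
\[
\exists\xi\,\bigl(\theta(u_\rf,u_\vg,\xi)\wedge\exists x\,(\rv p(x,u)=\xi)\bigr),
\]
and the last conjunct belongs to the original language.
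\end{remark}

\subsection{Applications to $\sigma$-henselian fields}\label{S:Appl}
In residue characteristic $0$, and in the language with $\ac$, field quantifiers can be eliminated in each of the following classes (see \cite[Section 2]{CH14} for the definitions):
\begin{itemize}
\item $\sigma$-henselian contractive valued difference fields \cite[Theorem 4.5.2]{Azg07};
\item $\sigma$-henselian isometric valued difference fields with enough constants \cite{AvdD11};
\item henselian valued fields, with $\sigma=\mathrm{id}$ \cite{Pas89}.
\end{itemize}

\begin{corollary}[\cite{CH14,Che14}]\label{C:VFA}
A member of one of these classes is $\NTP_2$ if its residue difference field and its value difference group are. In particular, all completions of $\VFA$ are $\NTP_2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:Main}. A model of $\VFA$ lies in the first class. Its residue field is a model of $\ACFA_0$, hence simple \cite{ChHr99}. Its value group is an ordered vector space over $\Q(\sigma)$, hence $o$-minimal and $\NIP$. Both are therefore $\NTP_2$.
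\end{proof}

\subsection{Resilience}\label{S:Res}
The following notion is due to Ben Yaacov and Chernikov. They showed that simple theories and $\NIP$ theories are resilient, and that resilient theories are $\NTP_2$ \cite[Proposition 4.11]{BYC14}.

\begin{definition}
Call a pair of sequences $\bar a=(a_i)_{i\in\Z}$, $\bar b=(b_i)_{i\in\Z}$ a \emph{cross} if $\bar a$ is indiscernible, $b_0=a_0$, and $\bar b$ is indiscernible over $a_{\neq0}$. A formula $\phi(x,y)$ is \emph{resilient} if, for every cross, consistency of $\{\phi(x,a_i)\}_{i\in\Z}$ implies consistency of $\{\phi(x,b_i)\}_{i\in\Z}$. A theory is resilient when all its formulas are.
\end{definition}

\begin{theorem}\label{T:Res}
Suppose that the theory $T$ of an $\ac$-valued difference field $(K,k,\Gamma)$ eliminates $\vf$-quantifiers. If the difference field $k$ and the ordered difference group $\Gamma$ are resilient, then so is $T$.
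\end{theorem}

\begin{proof}
Let $(\bar a,\bar b)$ be a cross such that $\{\phi(x,a_i)\}_{i\in\Z}$ is consistent.

Assume first that $\phi$ is auxiliary. A realisation satisfies the same rectangle for infinitely many $i$, so by indiscernibility this rectangle is consistent along all of $\bar a$. Its terms $t$ and $t'$ send $(\bar a,\bar b)$ to crosses in $k$ and in $\Gamma$. Hence both sides of the rectangle are consistent along $\bar b$, and so is $\phi$. Thus auxiliary formulas are resilient.

For general $\phi$, take $d$ and $\psi$ from Proposition \ref{P:Trade}, and let $N<\omega$. Choose $d+1$ disjoint intervals in $\Z$, each with $2N+1$ elements, and apply part (2) to the set of all $a_i$ with $i$ in one of them. We obtain a tuple $(a_{i_1},\ldots,a_{i_d})$, and one of the intervals contains none of $i_1,\ldots,i_d$. Translate the indices so that this interval becomes $[-N,N]$. By indiscernibility, this gives a tuple $e_N$ from $\{a_i\mid |i|>N\}$ such that
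\begin{itemize}
\item $\{\psi(\xi;a_i,e_N)\}_{|i|\leq N}$ is consistent;
\item $(a_i)_{|i|\leq N}$ is indiscernible over $e_N$;
\item $\bar b$ is indiscernible over $a_{\neq0}e_N$.
\end{itemize}
By compactness, some tuple $e$ has these three properties with $\Z$ in place of $[-N,N]$. Then $(a_ie)_{i\in\Z}$ and $(b_ie)_{i\in\Z}$ form a cross. As $\psi$ is auxiliary, $\{\psi(\xi;b_i,e)\}_{i\in\Z}$ is consistent. By part (1) and compactness, so is $\{\phi(x,b_i)\}_{i\in\Z}$.
\end{proof}

The proof of Corollary \ref{C:VFA} now gives the following.

\begin{corollary}
All completions of $\VFA$ are resilient.\qed
\end{corollary}

\section{Further questions}

The number $d$ of rows we sacrifice depends on the formula. This is harmless when all rows use the same formula, but not when infinitely many formulas occur. Our argument therefore does not answer the question from \cite[Section 5.1]{CH14} whether $\VFA$ is strong.

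We also used that the instances of a term of sort $\vf$ span a finite-dimensional space of functions. This remains true with several automorphisms or with derivations. It can fail once a lift of the residue field or a cross-section is named, although $\NTP_2$ still transfers in the setting of \cite{Kes24}.

\begin{question}
Does a version of Proposition \ref{P:Trade} hold for valued difference fields with a lift and a cross-section?
\end{question}

\end{document}
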